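\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[$\PSL_2(p)$ and regular unipotent elements]{$\PSL_2(p)$ subgroups containing regular \\ unipotent elements: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G41; Secondary 20G15, 20E07}

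\begin{abstract}
Let $G$ be a simple exceptional algebraic group of adjoint type in characteristic $p>0$. Burness and Testerman showed, by a computer-assisted case analysis, that a subgroup $\PSL_2(p)$ of $G$ meeting the regular unipotent class lies in a connected subgroup of type $A_1$, with exceptions only for $(G,p)=(E_6,13)$ and $(E_7,19)$. We give a short proof that needs no computer and treats all root systems at once. It applies to any simple adjoint group with $p>\max\{h,5\}$, where $h$ is the Coxeter number. Exceptions occur only when $p=h+1$, and then there is one conjugacy class of them for each simple root having coefficient $1$ in the highest root.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a simple algebraic group of adjoint type, with Coxeter number $h$, over an algebraically closed field $K$ of characteristic $p>0$. An \emph{$A_1$-type subgroup} of $G$ is a closed connected subgroup isomorphic to $\SL_2(K)$ or $\PSL_2(K)$. If $p\geqs h$, then each regular unipotent element lies in such a subgroup, namely a conjugate of the image of the \emph{principal homomorphism} $\phi:\SL_2(K)\to G$ (see Testerman \cite{T} and Serre \cite{Serre}). One may ask whether the same is true of a finite subgroup $X\cong\PSL_2(q)$, with $q$ a power of $p$, that contains a regular unipotent element.

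For exceptional $G$, Seitz and Testerman gave a positive answer when $p$ is large and $X$ is \emph{$G$-irreducible}, that is, contained in no proper parabolic subgroup \cite{ST1}. They also did so when $q>p$, and when $X$ extends to a subgroup ${\rm PGL}_2(p)$ of $G$ \cite{ST2}. The case $q=p$ was settled in general by Burness and Testerman \cite{BT}, and the purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Burness--Testerman]\label{t:main}
Suppose that $G$ is of exceptional type and that $X\cong\PSL_2(p)$ is a subgroup of $G$ which contains a regular unipotent element. Then precisely one of the following is true:
\begin{itemize}
\item[{\rm (i)}] $X$ lies in an $A_1$-type subgroup of $G$;
\item[{\rm (ii)}] $(G,p)=(E_6,13)$ and $X$ lies in a $D_5$-parabolic subgroup;
\item[{\rm (iii)}] $(G,p)=(E_7,19)$ and $X$ lies in an $E_6$-parabolic subgroup.
\end{itemize}
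The subgroups in {\rm (i)} form one $G$-class, as do those in {\rm (iii)}. Those in {\rm (ii)} form one $G$-class for each of the two classes of $D_5$-parabolic subgroups, and one class under ${\rm Aut}(G)$.
\end{theorem}

\begin{remark}\label{r:main}
Two points about the statement deserve mention.
\begin{itemize}
\item[(a)] In \cite{BT}, uniqueness up to $G$-conjugacy is asserted in all three cases. In (ii) this must be read with the class of the parabolic subgroup fixed. We show that there are exactly two $G$-classes in this case, interchanged by a graph automorphism.
\item[(b)] The subgroups in (ii) and (iii) are due to Craven \cite{Craven}, on whose work \cite{BT} relies for their existence and uniqueness. We include proofs of both.
\end{itemize}
\end{remark}

The argument in \cite{BT} takes each pair $(G,p)$ in turn. It finds the possible actions of $X$ on ${\rm Lie}(G)$ from Jordan forms, traces and the list of indecomposable $KX$-modules, and then solves for a three-dimensional submodule using {\sc Magma}. It also draws on the classification of maximal positive-dimensional subgroups containing regular unipotent elements, and on \cite{ST1} for classical Levi factors. We use none of this. The type of $G$ plays no part until the last lines of the paper, where Theorem \ref{t:main} is read off from the following more general result. For a simple root $\alpha$, we write $P_\alpha$ for the corresponding maximal parabolic subgroup.

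\begin{theorem}\label{t:gen}
Let $G$ be simple and adjoint, of any type, and assume $p>\max\{h,5\}$. If a subgroup $X\cong\PSL_2(p)$ of $G$ contains a regular unipotent element, then precisely one of the following is true:
\begin{itemize}
\item[{\rm (i)}] $X$ is $G$-irreducible and conjugate to $\phi(\SL_2(p))$;
\item[{\rm (ii)}] $p=h+1$, and $X$ lies in no $A_1$-type subgroup and in exactly one proper parabolic subgroup. The latter is conjugate to $P_\alpha$, where $\alpha$ has coefficient $1$ in the highest root.
\end{itemize}
When $p=h+1$, each such $\alpha$ arises from exactly one $G$-class of subgroups $X$.
\end{theorem}

We end this section with an outline of the proof. Suppose first that $X$ is $G$-irreducible. We apply a single element $\tau$ of the group algebra to a space of vectors in ${\rm Lie}(G)$ fixed by a Sylow $p$-subgroup of $X$, and a dimension count leaves two possibilities. In the first, $X$ has a three-dimensional submodule, and one Lie bracket shows that this is a principal $\mathfrak{sl}_2$-subalgebra. In the second, $p=h+1$ and the highest root vector generates a simple module of dimension $p-2$, which we exclude by polynomial interpolation. If $X$ is not $G$-irreducible, then the irreducible case applies to its image in a Levi factor, and a congruence modulo $p-1$ identifies the parabolic subgroup.

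Several ideas come from earlier work. From \cite{BT} we take the normalization in Lemma \ref{l:norm}, the plan of recognizing a three-dimensional submodule as a subalgebra and conjugating it into standard position, and the passage to a Levi factor. The use of exterior squares to find subalgebras goes back at least to Ryba \cite{Ryba}; see also \cite{Craven}. The element $\tau$ is the Hecke operator of Carter and Lusztig \cite{CL}. The proof of Lemma \ref{l:irr} is that of Bate, Martin and R\"ohrle \cite{BMR}, who used it to shorten the proof of \cite[Theorem 2]{BT}, and the cohomological construction in Proposition \ref{p:lift} is Craven's. To our knowledge, the arguments in Lemmas \ref{l:dich}--\ref{l:b} and the congruence in Proposition \ref{p:par} are new.

\section*{Notation}

Until the proof of Theorem \ref{t:main}, we assume that $G$ is simple and adjoint with $p>\max\{h,5\}$, and we set $m=(p-1)/2$. Thus $m\geqs 3$ and $h\leqs 2m$.

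Fix a Borel subgroup $B=UT$, with simple roots $\Pi$, highest root $\theta$, root subgroups $U_\beta$ and root vectors $e_\beta$. Put $\g={\rm Lie}(G)$ and $\uu={\rm Lie}(U)$. The cocharacter $\rho^\vee$ with $\la\beta,\rho^\vee\ra=\hgt\beta$ grades $\g$ by height:
\[
\g=\bigoplus_{|i|\leqs h-1}\g_i,\qquad \g_{h-1}=Ke_\theta,\qquad \g_{\geqs j}=\bigoplus_{i\geqs j}\g_i .
\]
In particular, $\g_i=0$ for $|i|\geqs 2m$. The adjoint action is written as left multiplication. Set $S=\SL_2(p)$ and
\[
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
s(c)=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $S_+$ be the upper triangular subgroup of $S$, and let $E,H,F$ be the usual basis of $\mathfrak{sl}_2(K)$.

\section{Preliminaries}\label{s:prel}

\subsection{Representation theory}

A vector in a $KS$-module has \emph{weight} $j$ if $s(c)$ multiplies it by $c^j$ for all $c\in\F_p^\times$. The simple $KS$-modules are the symmetric powers $V(j)={\rm Sym}^j(K^2)$ with $0\leqs j\leqs p-1$. The element $u(1)$ has a single Jordan block on $V(j)$, and its fixed line has weight $j$. Moreover,
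\begin{equation}\label{e:h1}
\dim H^1(S,V(j))=\begin{cases}1&\text{if $j=p-3$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
because the projective cover of $V(0)$ is uniserial with factors $V(0),V(p-3),V(0)$. All of this can be found in \cite{Alperin}. Define
\[
\tau=\sum_{t\in\F_p}u(t)w\in KS .
\]

\begin{lem}\label{l:tau}
Let $z$ be a non-zero vector of weight $2$ in a $KS$-module, fixed by $u(1)$. If $\tau z=0$, then $z$ generates a copy of $V(2)$. Otherwise, $\tau z$ generates a copy of $V(p-3)$.
\end{lem}

\begin{proof}
Let $I$ be the module induced from the $S_+$-module $Kz$. It has a basis consisting of a generator $\zeta$ and the $p$ vectors $u(t)w\zeta$, and it maps onto both $KSz$ and $V(2)$. The kernel $I_0$ of the second map has dimension $p-2$. It contains $\tau\zeta$, since $\sum_t u(t)=(u(1)-1)^{p-1}$ annihilates $V(2)$. Now $\tau\zeta$ is non-zero, is fixed by $u(1)$ and has weight $-2$, so every simple quotient of $KS\tau\zeta$ is isomorphic to $V(p-3)$. Comparing dimensions gives $I_0=KS\tau\zeta\cong V(p-3)$, and both claims follow.
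\end{proof}

\subsection{Regular elements and $A_1$-type subgroups}

The prime $p$ is very good for $G$, so $\g$ is the Weyl module of highest weight $\theta$ and has a non-degenerate invariant symmetric bilinear form. Put $e=\sum_{\alpha\in\Pi}e_\alpha$. We will use the following standard facts.

\begin{itemize}
\item[(F1)] The regular unipotent elements form one conjugacy class. An element of $U$ is regular if and only if its component in $U_\alpha$ is non-trivial for all $\alpha\in\Pi$. In that case its centralizer lies in $U$, and every parabolic subgroup containing it contains $B$ \cite[Section 3]{St}.
\item[(F2)] We have $C_G(e)\leqs U$ and $\ker(\ad e)\subseteq\uu$ (see \cite{Spr, Jan}).
\item[(F3)] There is a homomorphism $\phi:\SL_2(K)\to G$ with $\phi(s(c))=\rho^\vee(c^2)$ and $d\phi(E)=e$, and $\phi(u(1))$ is a regular element of $U$ (see \cite{Serre,T}).
\item[(F4)] The normalizer of a non-trivial unipotent subgroup of $G$ lies in a proper parabolic subgroup \cite{BoT}. The same holds for the stabilizer of a non-zero subspace of $\uu$. Indeed, a Springer isomorphism \cite[III.3.12]{SS} is a $G$-equivariant bijection from nilpotent to unipotent elements taking $\uu$ to $U$, so the stabilizer normalizes the subgroup of $U$ generated by the image of the subspace.
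\end{itemize}

Write $x(t)=\phi(u(t))$, $x=x(1)$, $\eta=d\phi(H)$ and $f=d\phi(F)$. Then $f\in\g_{-1}$, and $\ad\eta$ acts on $\g_i$ as the scalar $2i$. The element $\phi(w)$ sends $e$ to $-f$ and conjugates $U$ to its opposite, so (F2) gives
\begin{equation}\label{e:cent}
C_G(e)\cap C_G(f)=1.
\end{equation}
The action of $x(t)$ on $\g$ can be written as $\sum_{j\geqs0}t^jD_j$, where
\[
D_0=1,\qquad D_1=D=\ad e,\qquad D_j\g_i\subseteq\g_{i+j},\qquad D_iD_j=\tbinom{i+j}{i}D_{i+j}.
\]
Hence $D_j=D^j/j!$ for $j<p$, and $D_{p-1}D=0$. Let $\z=\ker D$ and $\z_i=\z\cap\g_i$. By (F2), $D$ is injective on $\g_i$ for $i\leqs0$.

\begin{lem}\label{l:basic}
The following hold:
\begin{itemize}
\item[{\rm (i)}] $x$ fixes every vector of $\z$.
\item[{\rm (ii)}] If $j\leqs1$ and $(x-1)v\in\g_{\geqs j+1}$, then $v\in\g_{\geqs j}$.
\item[{\rm (iii)}] $\dim\z_i=\dim(\g_{-i}/D\g_{-i-1})$ for all $i$, and $\z_1=Ke$.
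\end{itemize}
\end{lem}

\begin{proof}
For (i), $D_j$ annihilates $\z$ if $0<j<p$, and it annihilates all of $\uu$ if $j\geqs p$. For (ii), if the lowest non-zero component $v_i$ of $v$ has degree $i\leqs0$, then $(x-1)v$ has the non-zero component $Dv_i$ in degree $i+1$. For (iii), the invariant form pairs $\g_i$ with $\g_{-i}$, and $\z_i$ is the annihilator of $D\g_{-i-1}$. In particular, $\dim\z_1=\dim\g_{-1}-\dim\g_{-2}=1$, since the Dynkin diagram is a tree.
\end{proof}

Call a homomorphism $\psi:S\to G$ \emph{regular} if $\psi(u(1))$ is a regular unipotent element. By (F1), such a map has kernel $\{\pm1\}$. Conversely, if $X\cong\PSL_2(p)$ contains a regular unipotent element, then all its elements of order $p$ are regular, so $X$ is the image of a regular homomorphism.

\begin{lem}\label{l:norm}
Every regular homomorphism has a conjugate that agrees with $\phi$ on $S_+$.
\end{lem}

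\begin{proof}
Let $\psi$ be regular. By (F1) we may assume $\psi(u(1))=x$. Let $\xi$ generate $\F_p^\times$, and put $a=\phi(s(\xi))$, $b=\psi(s(\xi))$ and $N=\la a,b\ra\cap C_G(x)$. The elements $a$ and $b$ induce the same automorphism of $\la x\ra$, so $aN=bN$, and $N$ is normal of index $m$ in $\la a,b\ra$. Thus $N$ is a finitely generated subgroup of $U$, hence a finite $p$-group. By the Schur--Zassenhaus theorem, its complements $\la a\ra$ and $\la b\ra$ are conjugate under $N$. As $aN=bN$, the conjugating element takes $b$ to $a$, and it centralizes $x$.
\end{proof}

\begin{lem}\label{l:irr}
If the image $X$ of a regular homomorphism lies in an $A_1$-type subgroup $A$, then $X$ is $G$-irreducible.
\end{lem}

\begin{proof}
The group $X$ is insoluble and is generated by two regular unipotent elements $x_1,x_2$. These lie in distinct, hence opposite, Borel subgroups of $A$. So a cocharacter of $A$ defines opposite parabolic subgroups $B_1,B_2$ of $G$ with $x_i\in R_u(B_i)$. Every Borel subgroup of $B_i$ contains $x_i$, so $B_i$ is itself a Borel subgroup by (F1). A parabolic subgroup containing $X$ therefore contains $\la B_1,B_2\ra=G$.
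\end{proof}

\subsection{Long root elements}

Let $\C=Ge_\theta\cup\{0\}$. This is the closed cone over the orbit of the highest weight line in the Weyl module $\g$. By a theorem of Ramanathan \cite{Ram}, a flag variety embedded by the complete linear system of an ample line bundle is cut out by quadrics, in any characteristic. In our setting this reads as follows.

\begin{itemize}
\item[(F5)] $\C$ is the set of common zeros of the quadratic forms on $\g$ that vanish on it.
\end{itemize}

\begin{lem}\label{l:cone}
Suppose $0\ne v\in\g_i$ and $l\geqs0$ satisfy $D_{l+1}v=0$ and $\sum_{j=0}^{l}D_jv\in\C$. Then $i+l\geqs h-1$, and $D_{h-1-i}v$ is a non-zero multiple of $e_\theta$.
\end{lem}

\begin{proof}
Let $j\leqs l$ be maximal with $v'=D_jv\ne0$. Then $v'$ is the top homogeneous component of a vector in the closed $\rho^\vee$-stable cone $\C$, so $v'\in\C$. Also $Dv'=(j+1)D_{j+1}v=0$, so $x$ fixes $v'$. The stabilizer of $Kv'$ is then a parabolic subgroup containing $x$, and hence $B$. Therefore $Kv'=Ke_\theta$ and $i+j=h-1$.
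\end{proof}

We will also need an elementary interpolation lemma.

\begin{lem}\label{l:int}
Write $p=2k+3$, and let $\Gamma\in K[r,t]$ have degree at most $2k$ in each variable. If $(t-c)^k$ divides both $\Gamma(c,t)$ and $\Gamma(t,c)$ for every $c\in\F_p$, then $(r-t)^k$ divides $\Gamma$.
\end{lem}

\begin{proof}
Partition $\F_p$ into sets $I$ and $I'$ of sizes $k+1$ and $k+2$. By Lagrange interpolation, there is a polynomial $R$ of degree at most $k$ in each variable such that $\Gamma(c,t)=(c-t)^kR(c,t)$ for $c\in I$. The difference $\Delta=\Gamma-(r-t)^kR$ again satisfies the hypotheses. For $c\in I'$, the polynomial $\Delta(r,c)$ has a $k$-fold zero at $c$ and vanishes on $I$, so it is zero. Then for any $c\in\F_p$, the polynomial $\Delta(c,t)$ has a $k$-fold zero at $c$ and vanishes on $I'\setminus\{c\}$, so it too is zero. Since $p>2k$, we get $\Delta=0$.
\end{proof}

\section{The irreducible case}\label{s:irr}

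This section is devoted to the following result.

\begin{thm}\label{t:irr}
A regular homomorphism $\psi:S\to G$ with $G$-irreducible image is conjugate to $\phi|_S$.
\end{thm}

Let $X=\psi(S)$, and let $S$ act on $\g$ through $\psi$. By Lemma \ref{l:norm}, we may assume that $\psi=\phi$ on $S_+$. Then $u(t)$ acts as $x(t)$ for $t\in\F_p$, and the vectors of weight $2j$ form the sum of the $\g_i$ with $i\equiv j\pmod m$. Note that $w$ negates weights. Set
\[
M=Ke\oplus\z_{m+1}.
\]
By Lemma \ref{l:basic}(i), we can apply Lemma \ref{l:tau} to any non-zero vector of $M$.

\begin{lem}\label{l:dich}
At least one of the following holds:
\begin{itemize}
\item[{\rm (a)}] some vector of $M$ generates a copy of $V(2)$;
\item[{\rm (b)}] $h=2m$ and $e_\theta$ generates a copy of $V(p-3)$.
\end{itemize}
\end{lem}

\begin{proof}
The sum $\sum_{t\in\F_p}t^j$ is $-1$ if $j$ is a positive multiple of $2m$, and is $0$ otherwise. As $D_j=0$ for $j\geqs4m$, it follows that $\tau$ acts on $\g$ as $-D_{2m}w$. Now $wM$ has weight $-2$, so it lies in $\g_{-m-1}\oplus\g_{-1}\oplus\g_{m-1}\oplus\g_{2m-1}$. Hence
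\begin{equation}\label{e:im}
\tau M\subseteq D_{2m}\g_{-m-1}\oplus\g_{2m-1}.
\end{equation}
Since $D_{2m}D=0$, Lemma \ref{l:basic}(iii) gives
\[
\dim D_{2m}\g_{-m-1}\leqs\dim(\g_{-m-1}/D\g_{-m-2})=\dim\z_{m+1}=\dim M-1.
\]
The space $\g_{2m-1}$ is $Ke_\theta$ if $h=2m$, and is zero otherwise. So either $\tau$ has a non-zero kernel on $M$, or $h=2m$ and equality holds in \eqref{e:im}, in which case $e_\theta\in\tau M$. Now apply Lemma \ref{l:tau}.
\end{proof}

\begin{lem}\label{l:a}
In case {\rm (a)}, $\psi$ is conjugate to $\phi|_S$.
\end{lem}

\begin{proof}
Identify $V(2)$ with $\mathfrak{sl}_2(K)$, so that $u(t)H=H-2tE$ and $u(1)F=F+H-E$. We first claim that
\begin{equation}\label{e:claim}
\text{any $KS$-homomorphism $\iota:\mathfrak{sl}_2(K)\to\g$ with $\iota E\in\z_{m+1}$ is zero.}
\end{equation}
Indeed, $(x-1)\iota H=-2\iota E$, so $\iota H\in\uu$ by Lemma \ref{l:basic}(ii). Having weight $0$, it lies in $\g_m$. Then $(x-1)\iota F=\iota H-\iota E\in\g_{\geqs m}$, so $\iota F\in\uu$ as well. Thus $X$ stabilizes the subspace ${\rm im}\,\iota$ of $\uu$, which must be zero by (F4).

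By (a), \eqref{e:claim} and rescaling, there is a $KS$-homomorphism $\iota:\mathfrak{sl}_2(K)\to\g$ with $\iota E=e+z$ for some $z\in\z_{m+1}$. Lemma \ref{l:basic}(ii) shows that $\iota H\in\g_0\oplus\g_m$. The identity $x(t)\iota H=\iota H-2t(e+z)$ holds for $t\in\F_p$, and both sides have degree less than $p$ in $t$. Comparing linear terms gives $[e,\iota H]=-2(e+z)$. As $D$ is injective on $\g_0$, this means that
\[
\iota H=\eta+n,\qquad n\in\g_m,\qquad [n,e]=2z.
\]
Using $[n,z]\in\g_{2m+1}=0$ and $2m+2=1$ in $K$, we obtain
\[
[\iota H,\iota E]=2e+(2m+2)z+2z=2e+3z.
\]
The Lie bracket is a $KS$-isomorphism $\Lambda^2\mathfrak{sl}_2(K)\to\mathfrak{sl}_2(K)$, so there is a $KS$-homomorphism $\iota'$ with $\iota'[a,b]=[\iota a,\iota b]$ for all $a,b$. The last display says that $(\iota'-\iota)E=z/2$. By \eqref{e:claim}, $\iota'=\iota$ and $z=0$. Thus $\iota$ is a homomorphism of Lie algebras, $\iota E=e$ and $[n,e]=0$.

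A suitable product $g$ of root elements of height $m$ acts on $\g_{\geqs0}$ as $1+\ad n$, the higher terms vanishing because $2m\geqs h$. Then $ge=e$ and $g\eta=\eta-2mn=\eta+n$. After conjugating $\psi$ and $\iota$ by $g^{-1}$, we have $\iota E=e$ and $\iota H=\eta$. Now $\iota F$ lies in the $(-2)$-eigenspace of $\ad\eta$, which is $\g_{-1}$ since $h-1\leqs p-2$. From $[e,\iota F]=\eta=[e,f]$ we deduce that $\iota F=f$, so $\iota=d\phi$.

The map $d\phi$ is therefore $S$-equivariant for both $\psi$ and $\phi$. So for each $\sigma\in S$, the element $\phi(\sigma)^{-1}\psi(\sigma)$ fixes $e$ and $f$, and it is trivial by \eqref{e:cent}.
\end{proof}

\begin{lem}\label{l:b}
Case {\rm (b)} does not occur.
\end{lem}

\begin{proof}
Suppose it does. Put $k=m-1$, $y=e_\theta$ and $y'=wy$, so that $y\in\g_{2m-1}$ generates a copy of $V(2k)$. The vector $y'$ has weight $2$, so it lies in $\g_{1-2m}\oplus\g_{1-m}\oplus\g_1\oplus\g_{m+1}$. Since $\dim V(2k)=2m-1$, we have $(x-1)^{2m-1}y'=0$, and repeated use of Lemma \ref{l:basic}(ii) shows that the first component is zero. Let $v\in\g_{-k}$ be the second component, and set
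\[
n=[y,y']=[y,v]\in\g_m .
\]

\medskip\noindent\emph{Step 1. The vector $n$ is a non-zero element of $\C$.}

The lines $Ky$ and $Ky'$ are stabilized by two Borel subgroups. With respect to a maximal torus common to both, they are the root spaces of long roots $\beta$ and $\gamma$. These roots are not opposite, because $n$ is nilpotent. If $\beta+\gamma$ is not a root, then $U_\theta$ commutes with its conjugate by $\psi(w)$. As $\psi(S_+)$ normalizes $U_\theta$ and $S$ is $2$-transitive on $S/S_+$, all $X$-conjugates of $U_\theta$ then commute. They generate a unipotent subgroup normalized by $X$, contrary to (F4). So $\beta+\gamma$ is a root, necessarily long, and $n$ spans its root space.

In particular, $v\ne0$. Also, Lemma \ref{l:cone} applies to $n$ with $l=k$, since $xn\in\C$. It gives $D_kn=\lambda y$ with $\lambda\ne0$.

\medskip
Identify the module generated by $y$ with ${\rm Sym}^{2k}(K^2)$, so that $y=\epsilon^{2k}$ for $\epsilon=(1,0)$, and define $Y:K^2\to\g$ by $Y(a)=a^{2k}$. This is an $S$-equivariant polynomial map, homogeneous of degree $2k$, and
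\begin{equation}\label{e:Y}
Y(\epsilon)=y,\qquad Y(t,1)=x(t)y'\quad\text{for }t\in\F_p .
\end{equation}

\medskip\noindent\emph{Step 2. We have $Y(a)\in\C$ for all $a\in K^2$.}

The map $\Gamma(a,b)=[Y(a),Y(b)]$ is $S$-equivariant, antisymmetric and of bidegree $(2k,2k)$. By \eqref{e:Y},
\[
\Gamma(\epsilon,(t,1))=x(t)n=\sum_{j=0}^{k}t^jD_jn
\]
for $t\in\F_p$, and hence for all $t\in K$, as the degrees are less than $p$. The right-hand side has degree $k$, so $\Gamma(\epsilon,b)$ is divisible by $\det(\epsilon,b)^k$. Since $S$ is transitive on $\F_p^2\setminus\{0\}$, the same holds with $\epsilon$ replaced by any vector in this set. By antisymmetry, we can apply Lemma \ref{l:int} to each coordinate of $\Gamma((r,1),(t,1))$. It follows that
\[
\Gamma(a,b)=\det(a,b)^kR(a,b),
\]
where $R$ is an $S$-equivariant polynomial map of bidegree $(k,k)$ with
\[
R(\epsilon,(t,1))=x(t)n\in\C,\qquad R(\epsilon,\epsilon)=D_kn=\lambda y .
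\]
By equivariance, $R(a,b)\in\C$ and $R(a,a)=\lambda Y(a)$ whenever $a\in\F_p^2$ and $b\in K^2$.

A binary form of degree $2k<p$ that vanishes on $\F_p^2$ is zero. Applying this to the coordinates of $R(a,a)-\lambda Y(a)$, we get $R(a,a)=\lambda Y(a)$ for all $a\in K^2$. Applying it to $a\mapsto q(R(a,b))$, where $q$ is a quadratic form vanishing on $\C$, we get $R(a,b)\in\C$ for all $a,b\in K^2$ by (F5). This completes Step 2.

\medskip\noindent\emph{Step 3. The contradiction.}

Write $Y(t,1)=\sum_{j=0}^{2k}t^jy_j$. Reducing the polynomial $x(t)y'$ modulo $t^p-t$ and using \eqref{e:Y}, we find that $y_0=y'$ and $y_j=D_jy'+D_{j+2m}y'$ for $1\leqs j\leqs 2k$. Hence
\[
y_j\in D_jv+\g_{\geqs j-k+1}\qquad(0\leqs j\leqs2k).
\]
In particular, $D_{2k}v=0$, because $y_{2k}=y$ has no component of degree $k$. By Step 2, the closed cone $\C$ contains
\[
\lim_{c\to0}\,c^{k}\rho^\vee(c)\,Y(c^{-1},1)=\sum_{j=0}^{2k-1}D_jv .
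\]
Lemma \ref{l:cone}, with $i=-k$ and $l=2k-1$, now gives $k-1\geqs h-1$. This is false, since $h=2k+2$.
\end{proof}

Theorem \ref{t:irr} follows from Lemmas \ref{l:dich}, \ref{l:a} and \ref{l:b}.

\section{Proof of Theorems \ref{t:main} and \ref{t:gen}}\label{s:final}

It remains to treat the subgroups that lie in a proper parabolic subgroup. For a non-empty proper subset $J$ of $\Pi$, let $P=QL$ be the standard parabolic subgroup whose Levi factor $L$ has simple roots $J$. Let $w_J$ be the longest element of the Weyl group of $L$, and let $\mu$ be the sum of the positive coroots of $L$. As $w_J\rho^\vee=\rho^\vee-\mu$, we have
\begin{equation}\label{e:ht}
\hgt(w_J\alpha)=1-\la\alpha,\mu\ra\qquad(\alpha\in\Pi).
\end{equation}
The simple factors of the adjoint group of $L$ have Coxeter number at most $h$, so our standing hypothesis holds for each of them. The product of their principal homomorphisms lifts to a homomorphism $\phi_J:\SL_2(K)\to L$ with $\phi_J(s(c))=\mu(c)$. By a \emph{lift of $\phi_J$} we mean a homomorphism $S\to P$ whose projection to $L$ is $\phi_J|_S$.

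\begin{prop}\label{p:par}
Let $\psi$ be a regular homomorphism whose image $X$ is not $G$-irreducible. Then $p=h+1$, and $X$ lies in exactly one proper parabolic subgroup. Moreover, $\psi$ is conjugate to a lift of $\phi_J$, where $J=\Pi\setminus\{\alpha\}$ and $\alpha$ has coefficient $1$ in $\theta$.
\end{prop}

\begin{proof}
We may assume $\psi(u(1))\in U$. By (F1), the parabolic subgroups containing $X$ are all standard, so there is a smallest one, say $P=QL$. The corresponding set $J$ is non-empty, since $X$ is insoluble. The projection of $\psi$ to each simple factor of the adjoint group of $L$ is regular by (F1), and it has irreducible image by the minimality of $P$. By Theorem \ref{t:irr}, after conjugating by an element of $L$, the projection of $\psi$ to $L$ agrees with $\phi_J$ modulo $Z(L)$. The two maps differ by a homomorphism $S\to Z(L)$, which is trivial as $S$ is perfect. So $\psi$ is a lift of $\phi_J$.

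Let $\alpha\in\Pi\setminus J$. The $\alpha$-component is a homomorphism $U\to K$ that is non-zero on $\psi(u(1))$. For $c\in\F_p^\times$, conjugation by $\psi(s(c))\in Q\mu(c)$ multiplies this component by $c^{\la\alpha,\mu\ra}$, and it sends $\psi(u(1))$ to $\psi(u(c^2))$. Hence $\la\alpha,\mu\ra\equiv2\pmod{p-1}$, and \eqref{e:ht} gives
\[
\hgt(w_J\alpha)\equiv-1\pmod{p-1}.
\]
But $w_J\alpha$ is a positive root, so $1\leqs\hgt(w_J\alpha)\leqs h-1\leqs p-2$. It follows that $p=h+1$ and $w_J\alpha=\theta$. Thus $\alpha=w_J\theta$ is the only simple root outside $J$, and its coefficient in $\theta$ is $1$. In particular, $P$ is maximal, so no other proper parabolic subgroup contains $X$.
\end{proof}

\begin{prop}\label{p:lift}
Suppose $p=h+1$ and $J=\Pi\setminus\{\alpha\}$, where $\alpha$ has coefficient $1$ in $\theta$. Then $\phi_J$ has regular lifts, and they are all conjugate.
\end{prop}

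\begin{proof}
The group $Q$ is abelian, and it is a $KL$-module whose weights are the roots with $\alpha$-coefficient $1$ (see \cite{ABS}). The centre $Z(L)$ induces the full group of scalars on $Q$. The element $w_J$ reverses the partial order on these roots, so it sends the lowest root $\alpha$ to the highest root $\theta$. By \eqref{e:ht}, $\la\alpha,\mu\ra=2-h$, and so $\la\beta,\mu\ra=2\hgt\beta-h$ for each root $\beta$ of $Q$.

Regard $Q$ as a rational $\SL_2(K)$-module via $\phi_J$. Its weights lie between $3-p$ and $p-3$, and the two extreme weight spaces are $U_\alpha$ and $U_\theta$. A rational $\SL_2(K)$-module with all weights less than $p$ is semisimple. So $Q$ is the direct sum of one copy of $V(p-3)$ and modules $V(j)$ with $j<p-3$, and $\dim H^1(S,Q)=1$ by \eqref{e:h1}.

The lifts of $\phi_J$ are the maps $\sigma\mapsto\delta(\sigma)\phi_J(\sigma)$ with $\delta:S\to Q$ a cocycle, and their $Q$-classes correspond to the elements of $H^1(S,Q)$. The zero class gives the conjugates of $\phi_J|_S$, which is not regular by (F1). The non-zero classes are permuted transitively by $Z(L)$, which proves uniqueness.

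For existence, take a cocycle $\delta$ with values in $V(p-3)$ that is not a coboundary. Its restriction to the Sylow $p$-subgroup $\la u(1)\ra$ is not a coboundary either, so $\delta(u(1))$ lies outside $(u(1)-1)V(p-3)$. This subspace is the sum of all the weight spaces of $V(p-3)$ other than the lowest one, $U_\alpha$. Hence $\delta(u(1))\phi_J(u(1))$ has a non-trivial component in $U_\alpha$. Its components at the roots in $J$ are those of $\phi_J(u(1))$, so it is regular by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Write $X$ as the image of a regular homomorphism. If $X$ is $G$-irreducible, then (i) holds by Theorem \ref{t:irr}. If not, then (ii) holds by Proposition \ref{p:par} and Lemma \ref{l:irr}. The subgroups $P_\alpha$ are pairwise non-conjugate, so $\alpha$ is determined by the class of $X$, and the final assertion follows from Propositions \ref{p:par} and \ref{p:lift}.
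\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The regular unipotent elements in $X$ have order $p$, which forces $p\geqs h$ (see \cite[Order Formula 0.4]{T}, and the tables in \cite{Law} for bad primes). As $h\in\{6,12,18,30\}$, we have $p>\max\{h,5\}$, and Theorem \ref{t:gen} applies. It shows that $X$ lies in an $A_1$-type subgroup if and only if it lies in no proper parabolic subgroup, and that all such $X$ are conjugate.

The highest root has no coefficient equal to $1$ in types $G_2$, $F_4$ and $E_8$. In type $E_7$, where $h+1=19$, it has one, and the Levi factor has type $E_6$. In type $E_6$, where $h+1=13$, it has two. Both give Levi factors of type $D_5$, and they are interchanged by a graph automorphism. The remaining assertions now follow from Theorem \ref{t:gen}.
\end{proof}

\end{document}
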